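\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand\labelenumi{(\roman{enumi})}
\newcommand{\EXP}{\mathbb{E}}
\newcommand{\PROB}{\mathbb{P}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ocl}{\omega_{\mathrm{cl}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{\bf The birth of the giant component in random temporal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Order the edges of $G(n,p)$ uniformly at random. A temporal clique is a set of vertices each of which reaches all the others along increasing paths. The largest one is known to grow from bounded size to $n-o(n)$ around $p=\log n/n$, and Atamanchuk, Devroye and Lugosi asked how it behaves near this point. We determine its size throughout the transition. It is polynomial when $np=\log n-\log\log n+O(1)$, asymptotic to $e^2ne^{-2\sqrt{\log n}}$ when $np=\log n$, and asymptotic to $n\exp(-2e^{-x/2})$ when $np=\log n+\log\log n+x$. If the paths are required to stay inside the set, the transition comes later: the maximum size passes from $4$ to $n-o(n)$ at $np=\log n+(3+o(1))\log\log n$.
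\end{abstract}

\section{Introduction}

\subsection{Motivation and model}

In a \emph{temporal graph} the edges carry distinct time labels, and a vertex $u$ \emph{reaches} a vertex $v$ if some path from $u$ to $v$ has increasing labels. (Every vertex reaches itself.) If the edges are encounters between individuals, this says that a rumour or an infection may travel from $u$ to $v$.

Reachability is not transitive, so there are two natural notions of a connected component \cite{BF}. A \emph{temporal clique} is a set $S$ of vertices in which every vertex reaches every other. It is \emph{closed} if all the required paths can be chosen inside $S$. The maximal sets of these two kinds are called open and closed temporal components. We write $\omega$ for the largest size of a temporal clique and $\ocl\le\omega$ for the largest size of a closed one.

We work with the \emph{random simple temporal graph} $G$, that is, the Erd\H{o}s--R\'enyi graph $G(n,p)$ with a uniformly random order on its edges. Casteigts, Raskin, Renken and Zamaraev \cite{CRRZ} proved that the threshold for one given vertex to reach another is $\log n/n$, and that the threshold for $\omega=n$ is $3\log n/n$. Broutin, Kam\v{c}ev and Lugosi \cite{BKL} determined the lengths of the longest and shortest increasing paths in this range. One of their tools, a coupling with a random recursive tree, is the starting point of the present paper. Their results have since been extended to inhomogeneous models \cite{BC,BLP}.

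The temporal counterpart of the birth of the giant component was first studied by Becker, Casteigts, Crescenzi, Kodric, Renken, Raskin and Zamaraev \cite{Becker}. They showed that both $\omega$ and $\ocl$ go from $o(n)$ to $n-o(n)$ at $np=(1+o(1))\log n$. Atamanchuk, Devroye and Lugosi \cite{ADL} then showed that $\omega=O(1)$ when $np=c\log n$ with $c<1$,\footnote{For $c\le1/2$ the explicit bound in the arXiv version of \cite{ADL} is $3$. The $4$-cycles of Section~\ref{sec:closed-upper} show that it has to be at least $4$. We do not use that bound.} and they posed the problem of finding the size of the largest temporal clique near the critical point. These results leave open how wide the transition is, which intermediate sizes occur, and whether open and closed components appear together. We answer these questions.

\subsection{Main results}

An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$, and $X_n\sim_p x_n$ means that $X_n/x_n\to1$ in probability. Put $\lambda=e^{np}/n$, and let $a=a(n,p)$ be the positive solution of
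\begin{equation}\label{eq:a}
\lambda a^2+2a=\log n,\qquad\text{that is,}\qquad a=\frac{\log n}{1+\sqrt{1+\lambda\log n}}~.
\end{equation}
Our first theorem says that $\omega$ is close to $ne^{-2a}$ during the whole transition.

\begin{theorem}[{\sc Largest temporal clique}]\label{thm:open}
For every $K>0$ there is a constant $C$ such that, if $np\le\log n+K\log\log n$, then with high probability
\[
\Big|\log\frac n\omega-2a\Big|\le Ca\,\frac{\log\log n}{\log n}~.
\]
\end{theorem}

This determines $\omega$ up to a polylogarithmic factor in the entire range, and up to a factor $1+o(1)$ when $a=o(\log n/\log\log n)$. Substituting in \eqref{eq:a} gives the following picture.

\begin{corollary}[{\sc Stages of the transition}]\label{cor:stages}
Fix $x\in\mathbb R$ and $\kappa\in(1,2)$.
\begin{enumerate}
\item If $np\le\log n-2\log\log n$, then $\omega\le(\log n)^{O(1)}$ with high probability.
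\item If $np=\log n-\kappa\log\log n$, then $\log\omega\sim_p\frac14(\log n)^{2-\kappa}$.
\item If $np=\log n-\log\log n+x$, then
$\displaystyle\log\omega\sim_p\frac{\sqrt{1+e^x}-1}{\sqrt{1+e^x}+1}\,\log n$.
\item If $np=\log n$, then $\omega\sim_p e^2\,n\,e^{-2\sqrt{\log n}}$.
\item If $np=\log n+\log\log n+x$, then $\omega\sim_p n\exp(-2e^{-x/2})$.
\end{enumerate}
\end{corollary}

By (v), the giant open component is born in a window of width of order $1/n$ around $p=(\log n+\log\log n)/n$, in which its density rises continuously from $0$ to $1$. Closed components behave differently.

\begin{theorem}[{\sc Largest closed temporal clique}]\label{thm:closed}
Let $\kappa$ be a constant.
\begin{enumerate}
\item If $\kappa<3$, $np\to\infty$ and $np\le\log n+\kappa\log\log n$, then $\ocl=4$ with high probability.
\item If $\kappa>3$ and $np\ge\log n+\kappa\log\log n$, then $\ocl=n-o(n/\log n)$ with high probability.
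\end{enumerate}
\end{theorem}

Thus the two notions have different thresholds. When $np=\log n+2\log\log n$, for example, there is a temporal clique containing almost all vertices, but no closed one with five or more. We do not determine the behaviour of $\ocl$ within the range $np=\log n+(3+o(1))\log\log n$.

\subsection{An alternative model}\label{sec:model}

Give every pair of vertices an independent Poisson process of rate $1/n$ on $(0,T]$, where $T=-n\log(1-p)$. We call its points \emph{contacts}. Let $G^+$ be the temporal multigraph with one edge for each contact, labelled by its time. Keeping only the first contact of each pair gives a copy of $G$. In this coupling $\omega$ and $\ocl$ are nondecreasing in $p$.

We prove all lower bounds in $G$ and all upper bounds in $G^+$, so both theorems hold in both models. The total number of contacts is concentrated, so by monotonicity they also hold for random gossip with $m$ independent uniform calls, with $2m/n$ in place of $np$.

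\subsection{Techniques and plan of the paper}

The idea we take from \cite{BKL} is that the vertices reachable from $u$, explored in chronological order, form a random recursive tree with independent exponential waiting times, in other words a Yule process. As in that paper, we explore forwards from one vertex and backwards from another, and let the two searches meet. Section~\ref{sec:yule} records the coupling with enough precision to retain the random factor in front of the exponential growth. This attaches to each vertex two nearly exponential \emph{weights} $W_u$ and $W'_u$, and $u$ fails to reach $v$ with probability about $\exp(-\lambda W_uW'_v)$. Such products are familiar from first passage percolation \cite{BHH,Janson}.

Equation \eqref{eq:a} can now be explained. About $ne^{-2a}$ vertices have both weights at least $a$. A pair of them fails with probability at most about $e^{-\lambda a^2}$, and \eqref{eq:a} says that this amounts to one failure per vertex. Section~\ref{sec:lower} turns this into the lower bound in Theorem~\ref{thm:open}. A similar cut at a critical weight was used by Janson, {\L}uczak and Norros \cite{JLN} for cliques in power-law random graphs, where the edges are independent given the weights.

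Here the failures are far from independent, since all vertices that reach $w$ before time $t$ reach all vertices that $w$ reaches after time $t$. This is the main difficulty in the upper bound, proved in Section~\ref{sec:upper}. We use the order of time to show that every large set has a large subset free of such hubs. A martingale argument in two passes then shows that, without hubs, the failures predicted by the weights occur in all large sets simultaneously.

Theorem~\ref{thm:closed} is proved in Section~\ref{sec:closed}. Discarding a fraction $q$ of the vertices slows the Yule processes, and multiplies $\lambda$ by about $n^{-q}$. A closed clique can therefore only afford $q\le(\log n)^{-1+o(1)}$. But Theorem~\ref{thm:open} forces $q$ to be at least about $2\sqrt{\log n/\lambda}$, and the two requirements meet at $\lambda=(\log n)^{3+o(1)}$.

\section{Reachable sets and Yule processes}\label{sec:yule}

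Throughout, $n$ is large and constants may depend on $K$. We write
\[
\ell=\log n,\qquad L=\ell^{K+30},\qquad \tau=10\log L,\qquad \delta=L^{-8},\qquad \eta=\frac{130\log L}{\ell}~.
\]
Since $T=np+O(\ell^2/n)$, we may redefine $\lambda=e^T/n$, which changes $a$ by a factor $1+O(\ell^2/n)$. We may also assume that
\[
1/L\le\lambda\le L~.
\]
Indeed, $2a=\ell-o(1)$ whenever $\lambda\le1/L$, so Theorem~\ref{thm:open} for $\lambda<1/L$ follows by monotonicity from the case $\lambda=1/L$. We then have $T\sim\ell$ and $L^{-1/2}\le a\le\ell/2$. The goal is to prove that $\log(n/\omega)=2a(1+O(\eta))$.

For $s\le t$, let $\Out_{s,t}(X)$ be the set of vertices reachable from the set $X$ by increasing paths of $G^+$ with labels in $(s,t]$. Let $\In_{s,t}(X)$ be the set of vertices from which $X$ is reachable in this way. Both contain $X$, and by time reversal they have the same distribution. For every $t$, the vertex $u$ reaches $v$ in $G^+$ if and only if $\Out_{0,t}(u)$ meets $\In_{t,T}(v)$.

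\subsection{The coupling}

Let $Y_j(t)$ be a Yule process started from $j$ individuals, which jumps from $k$ to $k+1$ at rate $k$. It is a sum of $j$ independent copies of $Y_1(t)$, and $\PROB(Y_1(t)>k)=(1-e^{-t})^k$ for integers $k\ge0$. Hence $\PROB(e^{-t}Y_1(t)>x)\le e^{1-x}$. Bernstein's inequality \cite[Theorem 2.8.1]{Vershynin} gives an absolute constant $c>0$ such that
\begin{equation}\label{eq:bernstein}
\PROB\big(|e^{-t}Y_j(t)-j|>z\big)\le2\exp\big(-c\min(z,z^2/j)\big)~.
\end{equation}
The next lemma is the coupling of \cite{BKL}, started from a set of vertices.

\begin{lemma}\label{l:coupling}
Let $X\subseteq S\subseteq[n]$ and $0\le s\le t\le T$.
\begin{enumerate}
\item $|\Out_{s,t}(X)|$ is stochastically dominated by $Y_{|X|}(t-s)$.
\item Let $F$ be a fixed graph of maximum degree at most $20\ell$. Let $Z$ be the number of vertices reachable from $X$ by increasing paths inside $S$ that avoid the pairs in $F$ and use only the first contact in $(s,t]$ of each pair. If $\gamma=|S|/n-2\delta>0$ and $z\le\delta n$, then
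\[
\PROB(Z<z)\le\PROB\big(Y_{|X|}(\gamma(t-s))<z\big)+n^{-10}~.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Reveal the contacts chronologically. When $k$ vertices have been reached, the process in (i) jumps at rate $k(n-k)/n\le k$. For (ii), the number of contacts at a vertex is Poisson with mean at most $2\ell$, so
\begin{equation}\label{eq:degree}
\PROB(\text{some vertex has more than $20\ell$ contacts})\le n^{-10}~.
\end{equation}
Until this happens, and while $k<\delta n$, the process in (ii) jumps at rate at least $k(|S|-k-40\ell)/n\ge\gamma k$. Both claims follow by comparing jump rates.
\end{proof}

\subsection{The weights of a vertex}

Recall that $e^\tau=L^{10}$. Define
\[
A_u=\Out_{0,\tau}(u),\qquad R_u=\Out_{0,T-\tau}(u),\qquad B_u=\In_{T-\tau,T}(u)~,
\]
so that $u$ reaches $v$ in $G^+$ exactly when $R_u\cap B_v\ne\emptyset$. The \emph{weights} of $u$ are
\[
W_u=L^{-10}|A_u|\qquad\text{and}\qquad W'_u=L^{-10}|B_u|~.
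\]
Let $R_u^\circ\subseteq R_u$ be the set of vertices reachable from $A_u$ by increasing paths of the simple graph $G$ with labels in $(\tau,T-\tau]$. Let $\cT$ consist of $T-\tau$, $T$, and all integers and all multiples of $\tau$ in $[0,T]$. Then $|\cT|\le2\ell$.

\begin{lemma}\label{l:growth}
With probability at least $1-n^{-3}$, the following hold for all vertices $u,v$.
\begin{itemize}
\item[\rm(G1)] $|\Out_{s,t}(u)|\le5\ell e^{t-s}$ and $|\In_{s,t}(u)|\le5\ell e^{t-s}$ for all $s\le t$ in $\cT$.
\item[\rm(G2)] $(W_u-L^{-4})e^{T-\tau}\le|R_u^\circ|\le|R_u|\le(W_u+L^{-4})e^{T-\tau}$.
\item[\rm(G3)] If $A_u\cap A_v=\emptyset$, then $|R_u\cap R_v|\le3L^{-4}e^{T-\tau}$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:coupling}(i), (G1) fails with probability $O(\ell^2n^{-4})$. Now condition on the contacts in $(0,\tau]$, and let $F$ be the graph they form. We may assume that $F$ has maximum degree at most $20\ell$ and that $W_u\le5\ell$ for all $u$.

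Let $X=A_u\cup A_v$, where $u=v$ is allowed, and put $j=|X|\le10\ell L^{10}$ and $t=T-2\tau$. Then $je^t\le\delta n$ and $j(1-e^{-2\delta t})\le L^6/2$. Apply Lemma~\ref{l:coupling} with $S=[n]$, and \eqref{eq:bernstein} with $z=L^6/2$. Except with probability $2n^{-10}$, the number of vertices reached from $X$ during $(\tau,T-\tau]$, both in $G$ and in $G^+$, differs from $je^t$ by at most $L^6e^t=L^{-4}e^{T-\tau}$. Take a union bound over $u$ and $v$. The case $u=v$ gives (G2), and (G3) follows from $|R_u\cap R_v|=|R_u|+|R_v|-|R_u\cup R_v|$.
\end{proof}

We note two consequences of (G1). First, all weights are at most $5\ell$, so the pair $(W_u,W'_u)$ takes at most $L^{21}$ values. Second, each of the sets $C_u=A_u\cup B_u$ has at most $10\ell L^{10}$ elements, and each vertex lies in at most $10\ell L^{10}$ of them. Therefore
\begin{equation}\label{eq:overlap}
\text{each $C_u$ meets $C_v$ for at most $L^{21}$ vertices $v$.}
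\end{equation}

Let $Q(x,y)$ be the number of vertices $u$ with $W_u\ge x$ and $W'_u\ge y$.

\begin{lemma}\label{l:counts}
Uniformly in $x,y\in[0,5\ell]$,
\[
\EXP Q(x,y)=(1+O(L^{-7}))\,ne^{-x-y}\qquad\text{and}\qquad\var Q(x,y)\le L^{21}\,\EXP Q(x,y)+1~.
\]
Moreover, with probability at least $1-n^{-1/4}$,
\begin{equation}\label{eq:Q}
Q(x,y)\le(1+L^{-6})\,ne^{-x-y}+n^{2/3}\qquad\text{for all }x,y\in[0,5\ell]~.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:coupling},
\[
\big(1-e^{-(1-2\delta)\tau}\big)^{xL^{10}}-n^{-10}\le\PROB(W_u\ge x)\le(1-L^{-10})^{xL^{10}-1}~,
\]
and both sides are $(1+O(L^{-7}))e^{-x}$. The weight $W'_u$ is an independent copy of $W_u$, which gives the mean.

Let $E_u$ be the event that $u$ is counted by $Q(x,y)$. For a set $Z$, the event $E_u\cap\{C_u=Z\}$ depends only on the pairs that meet $Z$. If $E_v$ holds and $C_v\cap Z=\emptyset$, then $E_v$ still holds after the contacts of these pairs are deleted. Since $E_v$ is an increasing event, summing over $Z$ gives
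\[
\PROB(E_u,\ E_v,\ C_u\cap C_v=\emptyset)\le\PROB(E_u)\PROB(E_v)~.
\]
By \eqref{eq:overlap}, the pairs with $C_u\cap C_v\neq\emptyset$ contribute at most $L^{21}\EXP Q(x,y)+n^2\cdot n^{-3}$ to the second moment. This bounds the variance. There are at most $L^{21}$ distinct variables $Q(x,y)$, so \eqref{eq:Q} follows from Chebyshev's inequality.
\end{proof}

\section{Largest temporal clique: the lower bound}\label{sec:lower}

\begin{proof}[Proof of the lower bound on $\omega$ in Theorem~\ref{thm:open}]
Let $b=(1+\eta)a$ and $M=ne^{-2b}$. By \eqref{eq:a}, $\lambda b^2+2b\ge(1+\eta)\ell$, and so
\begin{equation}\label{eq:Mlower}
Me^{-\lambda b^2}\le L^{-130}~.
\end{equation}
If $M\le L^{50}$, then $b\ge\ell/3$, and $\log(n/\omega)\le\ell\le2b+50\log L=2a(1+O(\eta))$. So assume that $M>L^{50}$. Let $S$ be the set of vertices with both weights at least $b$. By Lemma~\ref{l:counts}, $\EXP|S|^2\le2M^2$, and $|S|\ge(1-1/L)M$ with high probability.

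Call an ordered pair of distinct vertices $u,v\in S$ \emph{bad} if $|R_u^\circ|\ge(b-L^{-4})e^{T-\tau}$ and $R^\circ_u\cap B_v=\emptyset$. Condition on the contacts in $(0,T-\tau]$, on $|B_u|$ and $|B_v|$, and on whether $u\in B_v$. This determines $R_u^\circ$ and whether $u,v\in S$. By symmetry, $B_v\setminus\{u,v\}$ is still a uniform subset of $[n]\setminus\{u,v\}$ of the given size. The conditional probability that $(u,v)$ is bad is therefore at most
\[
\exp\Big(-\frac{\big((b-L^{-4})e^{T-\tau}-2\big)\big(bL^{10}-2\big)}{n}\Big)=e^{-\lambda b^2+o(1)}~.
\]
By \eqref{eq:Mlower}, the expected number of bad pairs is at most $4ML^{-130}$. With high probability there are at most $M/L$ of them, and we delete one vertex of each from $S$.

The expected number of pairs with two or more contacts is $O(\ell^2)$, so with high probability there are at most $\ell^3$. Delete from $S$ every $u$ for which $C_u$ contains an endpoint of such a pair. By (G1), this removes at most $L^{11}\le M/L$ vertices.

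Let $u,v$ be two remaining vertices. In $G$, the vertex $u$ reaches all of $A_u$ by time $\tau$, and all of $B_v$ reaches $v$ after time $T-\tau$. The pair is not bad, so by (G2) the set $R_u^\circ$ meets $B_v$. Hence $u$ reaches $v$ in $G$. It follows that $\omega\ge(1-3/L)M$, and $\log(n/\omega)\le2b+4/L=2a(1+O(\eta))$.
\end{proof}

\section{Largest temporal clique: the upper bound}\label{sec:upper}

In this section we work in $G^+$. Call a pair $(U,V)$ of vertex sets \emph{spread} if there is a time $t\in\cT$ such that, for every vertex $w$,
\[
|\In_{0,t}(w)\cap U|\le L^{-60}|U|\qquad\text{and}\qquad|\Out_{t,T}(w)\cap V|\le L^{-60}|V|~.
\]
We first find spread pairs inside any large set. We then show that in a spread pair whose size is large in terms of its weights, some vertex of $U$ fails to reach some vertex of $V$.

\subsection{Removing the hubs}

\begin{lemma}\label{l:intersections}
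Let $k=\lceil\ell^5\rceil$. With high probability, the following hold for all $t\in\cT$.
\begin{itemize}
\item[\rm(G4)] $|\In_{0,t}(w)\cap\Out_{t,T}(w')|\le L^2$ for all vertices $w,w'$.
\item[\rm(G5)] If $t\le T-\tau$, then $|\Out_{0,t}(X)\cap\In_{t,T-\tau}(X')|\le4k\ell$ for all sets $X,X'$ of size at most $k$.
\end{itemize}
\end{lemma}

\begin{proof}
In each case let $Z$ be the first set of the intersection, and let $Z'$ be the second with $w'$, respectively $X'$, removed. Then $Z'$ is independent of $Z$, and given its size it is a uniform subset of a fixed set of at least $n/2$ vertices. Thus
\[
\PROB\big(|Z\cap Z'|\ge m\ \big|\ Z,|Z'|\big)\le\mu^m/m!~,\qquad\text{where }\mu=2|Z||Z'|/n~.
\]
It suffices to consider sizes allowed by (G1). For (G4) we have $\mu\le50\ell^2L$, and $m=\lfloor L^2\rfloor$ gives a bound of at most $e^{-m}$. For (G5) we have $\mu\le50k^2\ell^2\lambda L^{-10}\le1$, and $m=\lceil3k\ell\rceil$ gives at most $n^{-3k}$. The numbers of choices in the two union bounds are at most $2\ell n^2$ and $2\ell(n+1)^{2k}$.
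\end{proof}

\begin{lemma}\label{l:hubs}
Assume {\rm(G1)} and {\rm(G4)}.
\begin{enumerate}
\item If $|U|,|V|\ge n^{2/3}$, then $(U,V)$ is spread.
\item Every set $S$ with $|S|\ge L^{126}$ has a subset $S'$ with $|S'|\ge|S|/L$ such that $(S',S')$ is spread.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), use (G1) with $t=\lfloor T/2\rfloor$.

For (ii), let $0=t_0<\dots<t_g=T$ be the elements of $\cT$. For each $j$ we build a set $D_j$ greedily, starting from the empty set. As long as some $\In_{0,t_j}(w)$ contains more than $L^{-61}|S|$ vertices of $S\setminus D_j$, we add $\In_{0,t_j}(w)$ to $D_j$. At most $L^{61}$ sets are added. We build $D'_j$ in the same way from the sets $\Out_{t_j,T}(w)$. Note that $D_0=D'_g=\emptyset$.

Suppose that $u\in D_j\cup D'_j$ for every $j$. Then $u\in D'_0$. The last $j$ with $u\in D'_j$ is smaller than $g$, and for this $j$ we have $u\in D'_j\cap D_{j+1}$. Since $t_{j+1}-t_j\le1$, (G1) shows that $D'_j$ is a union of at most $14\ell L^{61}$ sets of the form $\Out_{t_{j+1},T}(w')$. By (G4), $|D'_j\cap D_{j+1}|\le14\ell L^{124}$. So there are at most $28\ell^2L^{124}\le|S|/2$ such vertices $u$.

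Consequently, for some $j$ the set $S'=S\setminus(D_j\cup D'_j)$ has at least $|S|/(4\ell)\ge|S|/L$ elements. As $L^{-61}|S|\le L^{-60}|S'|$, the time $t_j$ shows that $(S',S')$ is spread.
\end{proof}

\subsection{Random transversals}

If all of $U$ reaches $v$, then the random set $B_v$ meets $R_u$ for every $u\in U$. This may happen because a few elements of $B_v$ lie in many of the sets $R_u$. The next lemma, which concerns a deterministic family of sets, shows that it is very unlikely to happen in any other way. Given a family $(R_u)_{u\in U}$ of $m$ subsets of $[n]$, call a vertex \emph{light} if it lies in at most $m/(4\ell)$ of them.

\begin{lemma}\label{l:transversal}
Suppose that $|R_u|\le\rho n$ for all $u$, where $\rho\le1/2$, and that $|R_u\cap R_{u'}|\le\sigma n$ for all $u\ne u'$. Let $0\le r\le L^{11}$ be an integer such that
\begin{equation}\label{eq:hyp}
r\sigma+\frac{r\rho}{m(1-\rho)^r}\le\ell^{-5}~.
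\end{equation}
Let $z_0$ be a fixed vertex and let $z_1,\dots,z_r$ be independent uniform vertices. The probability that $z_0,\dots,z_r$ are all light and $\{z_0,\dots,z_r\}$ meets every $R_u$ is at most $n^{-4}$.
\end{lemma}

\begin{proof}
We may assume that $r\ge1$. Put $\theta=\ell^2$ and $\rho_u=|R_u|/n$. For a set $J\subseteq[r]$ of positions to be skipped, define
\[
\varphi_i(u)=\frac1m\prod_{j\in[i]\setminus J}\frac{\one\{z_j\notin R_u\}}{1-\rho_u}~,\qquad
\Phi_i=\sum_{u\in U}\varphi_i(u)~,\qquad
\xi_i=\sum_{u\in U}\varphi_{i-1}(u)\frac{\one\{z_i\in R_u\}}{1-\rho_u}~.
\]
Write $\EXP_i$ for the expectation over $z_i$ alone. Then $\Phi_0=1$, and $\Phi_i-\Phi_{i-1}=\EXP_i\xi_i-\xi_i$ for $i\notin J$. If $\Phi_{i-1}\le2$, then expanding the square and using \eqref{eq:hyp} gives
\begin{equation}\label{eq:xi}
\EXP_i\xi_i^2\le4\Big(\sigma\Phi_{i-1}^2+\frac{\rho\,\Phi_{i-1}}{m(1-\rho)^r}\Big)\le\frac{16}{r\ell^5}\le\frac1{r\theta^2}~.
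\end{equation}
Let $\mathcal E_J$ be the event that $\Phi_i\le2$ for all $i$ and $\xi_i\le1/\theta$ for all $i\notin J$.

\emph{First pass.} We show that $\mathcal E_J$ is likely to hold for some $J$ with $|J|\le\ell$. Since $\xi_i$ depends on $J$ only through $J\cap[i-1]$, we may choose $J$ step by step, putting $i$ into $J$ exactly when $\xi_i>1/\theta$. We stop if $\Phi_i$ exceeds $2$. By \eqref{eq:xi}, each step taken is put into $J$ with conditional probability at most $1/r$. So $J$ receives more than $\ell$ elements with probability at most $1/\lceil\ell\rceil!$. Since $e^{-x}\le1-x+x^2/2$ for $x\ge0$, each step taken also satisfies
\[
\EXP_i\,e^{\theta(\Phi_i-\Phi_{i-1})}\le\EXP_i\,e^{\theta(\EXP_i\xi_i-\xi_i)}+\frac1r\le e^{1/(2r)}+\frac1r\le e^{2/r}~.
\]
By Markov's inequality, the probability that $\Phi_i$ ever exceeds $2$ is at most $e^{2-\theta}$.

\emph{Second pass.} Now fix a deterministic $J$ with $|J|\le\ell$, and condition on $(z_j)_{j\in J}$. Suppose that these vertices and $z_0$ are light. Let $U'$ be the set of those $u$ for which $R_u$ contains none of them, so that $|U'|\ge m/2$. Define $\Phi'_i$ and $\xi'_i\le\xi_i$ by restricting the sums to $U'$. Then $\Phi'_0\ge1/2$. If $\{z_0,\dots,z_r\}$ meets every $R_u$, then $\Phi'_r=0$, and hence
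\begin{equation}\label{eq:drop}
\sum_{i\notin J}(\xi'_i-\EXP_i\xi'_i)\ge\frac12~.
\end{equation}
For $i\notin J$, \eqref{eq:xi} and the inequality $e^x\le1+x+x^2$ on $[0,1]$ give
\[
\EXP_i\Big[e^{\theta(\xi'_i-\EXP_i\xi'_i)}\,\one\{\Phi_{i-1}\le2,\ \xi_i\le1/\theta\}\Big]\le e^{1/r}~.
\]
The product over $i\notin J$ of the expressions in brackets thus has expectation at most $e$. So the probability that both $\mathcal E_J$ and \eqref{eq:drop} hold is at most $e^{1-\theta/2}$.

There are at most $(r+1)^\ell=e^{O(\ell\log\ell)}$ choices of $J$. The probability in the lemma is therefore at most $1/\lceil\ell\rceil!+e^{2-\theta}+(r+1)^\ell e^{1-\theta/2}\le n^{-4}$.
\end{proof}

\subsection{Finding an unconnected pair}

\begin{prop}\label{p:key}
With high probability, the following holds for every spread pair $(U,V)$. If $x=\max_{u\in U}W_u$, $y=\max_{v\in V}W'_v$ and $|U|=|V|\ge L^{60}e^{\lambda xy}$, then some $u\in U$ does not reach some $v\in V$.
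\end{prop}

\begin{proof}
A \emph{witness} consists of a set $U_0$ of size $m$, where $1\le m\le2nL^{-30}$, and vertices $v_1,\dots,v_m$ such that the sets $B_{v_i}$ are pairwise disjoint and, for every $i$,
\begin{itemize}
\item[(a)] the family $(R_u)_{u\in U_0}$ and $r_i=|B_{v_i}|-1$ satisfy the hypotheses of Lemma~\ref{l:transversal};
\item[(b)] $B_{v_i}$ consists of vertices that are light for this family, and meets all its members.
\end{itemize}

We first show that with high probability there is no witness. Fix $U_0$ and distinct $v_1,\dots,v_m$. Condition on the contacts in $(0,T-\tau]$, on the sets $B_{v_i}$ being disjoint, and on their sizes. We may assume that (a) holds. List the sets $B_{v_i}\setminus\{v_i\}$ one after another, each in random order. By symmetry, the list is distributed as a sequence of independent uniform vertices conditioned to be distinct and to avoid $v_1,\dots,v_m$. This condition has probability at least $(1-2mL^{11}/n)^{mL^{11}}\ge e^{-m}$. By Lemma~\ref{l:transversal}, (b) holds for all $i$ with probability at most $e^mn^{-4m}$. There are at most $n^{2m}$ choices of the vertices, and $\sum_{m\ge1}(e/n^2)^m=o(1)$.

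Now assume (G1)--(G5), and suppose that $(U,V)$ violates the proposition. We construct a witness. Let $N=|U|$ and $m=\lceil NL^{-30}\rceil$. By \eqref{eq:overlap}, we can choose greedily a set $U_0\subseteq U$ of $m$ vertices whose sets $A_u$ are disjoint. By (G2) and (G3), for the family $(R_u)_{u\in U_0}$ we may take
\[
\rho=(x+L^{-4})\lambda L^{-10}\qquad\text{and}\qquad\sigma=3\lambda L^{-14}~.
\]
Let $v\in V$ and $r=|B_v|-1\le yL^{10}$. Since $x,y\le5\ell$, we have $r\sigma\le15\ell L^{-3}$, $r\rho\le\lambda xy+o(1)\le26\ell^2L$ and $r\rho^2=o(1)$. Hence $(1-\rho)^{-r}\le2e^{\lambda xy}\le2mL^{-30}$, and \eqref{eq:hyp} holds. So every $v\in V$ satisfies (a). Also, $B_v$ meets $R_u$ for all $u\in U_0$.

Let $V_1$ be the set of those $v\in V$ for which $B_v$ contains a vertex $z(v)$ that is not light. It remains to show that $|V_1|\le N/2$. Indeed, \eqref{eq:overlap} then provides $m$ vertices of $V\setminus V_1$ with disjoint sets $B_v$, and these complete the witness.

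Let $t\in\cT$ be a time that shows that $(U,V)$ is spread. Every set $\In_{0,t}(w)$ contains at most $L^{-30}m$ vertices of $U_0$. If $t\ge T-\tau$, this implies that all vertices are light, and $V_1=\emptyset$. So let $t<T-\tau$, and suppose that $|V_1|>N/2$. With $k=\lceil\ell^5\rceil$, choose $u_1,\dots,u_k\in U_0$ and $v'_1,\dots,v'_k\in V_1$ independently and uniformly. The number of pairs $(i,j)$ with $z(v'_j)\in R_{u_i}$ has mean at least $k^2/(4\ell)$. It is therefore at least $k^2/(8\ell)$ with probability at least $1/(8\ell)$. Moreover, except with probability at most $2n(kL^{-30})^\ell\le1/n$, every vertex $w$ satisfies
\begin{equation}\label{eq:mult}
\#\{i:u_i\in\In_{0,t}(w)\}\le\ell\qquad\text{and}\qquad\#\{j:v'_j\in\Out_{t,T}(w)\}\le\ell~.
\end{equation}
Fix a choice with both properties. For each of these pairs $(i,j)$ there is a vertex $w\in\Out_{0,t}(u_i)\cap\In_{t,T-\tau}(z(v'_j))$, and then $v'_j\in\Out_{t,T}(w)$. By \eqref{eq:mult}, one vertex $w$ serves at most $\ell^2$ pairs. Hence
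\[
\big|\Out_{0,t}(\{u_1,\dots,u_k\})\cap\In_{t,T-\tau}(\{z(v'_1),\dots,z(v'_k)\})\big|\ge\frac{k^2}{8\ell^3}>4k\ell~,
\]
which contradicts (G5).
\end{proof}

\subsection{Proof of the upper bound in Theorem~\ref{thm:open}}

Let $b=(1-\eta)a$ and $M=ne^{-2b}$. By \eqref{eq:a}, $\lambda b^2+2b\le(1-\eta)\ell$, so $M\ge L^{130}e^{\lambda b^2}$. Assume (G1)--(G5), \eqref{eq:Q} and the conclusion of Proposition~\ref{p:key}. Let $S$ be a largest temporal clique.

Suppose first that $M\ge n^{3/4}$, and put $N=\lceil M/L\rceil$. We claim that $|S|\le(1+3/L)M$, and we may assume that $|S|\ge N$. Let $U$ consist of $N$ vertices of $S$ with the smallest values of $W$, and $V$ of $N$ vertices of $S$ with the smallest values of $W'$. Let $x=\max_UW$ and $y=\max_VW'$. The pair $(U,V)$ is spread by Lemma~\ref{l:hubs}(i), so Proposition~\ref{p:key} gives $xy>b^2$. Hence $x+y>2b$, and by \eqref{eq:Q},
\[
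|S|\le2N+Q(x,y)\le(1+3/L)M~.
\]
Thus $\log(n/\omega)\ge2b-3/L=2a(1-O(\eta))$.

Suppose now that $M<n^{3/4}$, so that $a\ge\ell/8$. By Lemma~\ref{l:counts} and Markov's inequality, with high probability $Q(x,y)\le L^{22}ne^{-x-y}$ for each of the at most $L^{21}$ possible pairs of weights $(x,y)$. Assume that $|S|>L^{43}M$. Then more than $L^{22}M$ vertices of $S$ have the same weights $(x,y)$. This forces $x+y<2b$, and so $xy<b^2$. By Lemma~\ref{l:hubs}(ii), these vertices include a set $S'$ such that $(S',S')$ is spread and $|S'|\ge M\ge L^{60}e^{\lambda xy}$. This contradicts Proposition~\ref{p:key}. Therefore $\log(n/\omega)\ge2b-43\log L=2a(1-O(\eta))$, and the proof of Theorem~\ref{thm:open} is complete.\qed

\section{Closed temporal cliques}\label{sec:closed}

In this section we take $K=4$, so that $L=\ell^{34}$.

\subsection{The cost of discarding vertices}

We bound the number of pairs connected inside a set $S$ much as one bounds the probability that a random walk on an expander stays in a set \cite{AKS}. For $f,g:[n]\to\mathbb R$, let $\langle f,g\rangle=\frac1n\sum_wf(w)g(w)$. Distances refer to the associated norm. Let $k$ now denote the largest integer with $(2k+1)\tau\le T$, so that $k=\Theta(\ell/\log\ell)$. For $0\le i\le2k$, define an operator $P_i$ and its adjoint by
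\[
(P_if)(w)=e^{-\tau}\sum_{z\in\In_{i\tau,(i+1)\tau}(w)}f(z)~,\qquad
(P_i^*g)(z)=e^{-\tau}\sum_{w\in\Out_{i\tau,(i+1)\tau}(z)}g(w)~.
\]

\begin{lemma}\label{l:mixing}
With high probability, for all $0\le i<2k$ and all $f,g:[n]\to[0,5\ell]$,
\[
\langle P_if,P_{i+1}^*g\rangle\le\langle P_if,1\rangle\,\langle P_{i+1}^*g,1\rangle+1/L~.
\]
\end{lemma}

\begin{proof}
Fix $i$. Let $\cD$ and $\cD'$ be the sets of all such functions $P_if$ and $P^*_{i+1}g$, respectively. They are independent, and the law of $\cD'$ is invariant under permutations of $[n]$. So we may condition on $P_i$ and $P_{i+1}$, and replace $\cD'$ by its image under a uniform random permutation $\pi$. By (G1) we may assume that both matrices have row and column sums at most $5\ell$. The functions in $\cD\cup\cD'$ then take values in $[0,25\ell^2]$.

The squares of the entries of $P_i$ sum to at most $5\ell nL^{-10}$. So at most $d=5\ell nL^{-6}$ singular values of $P_i$ exceed $L^{-2}$. It follows that $\cD$ lies within distance $5\ell L^{-2}$ of a ball of radius $25\ell^2$ in a subspace of dimension at most $d$. This ball can be covered by at most $(1+50\ell L^2)^d\le L^{3d}$ balls of radius $\ell L^{-2}$. Thus $\cD$ contains a $12\ell L^{-2}$-net of size at most $L^{3d}$, and so does $\cD'$.

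Replacing $h\in\cD$ and $h'\in\cD'$ by their nearest net points changes $\langle h,h'\circ\pi\rangle-\langle h,1\rangle\langle h',1\rangle$ by $O(\ell^3L^{-2})$, which is less than $1/(2L)$. For fixed $h,h'$ this quantity has mean zero, and composing $\pi$ with a transposition changes it by $O(\ell^4/n)$. Reveal $\pi$ one value at a time. By the Azuma--Hoeffding inequality, the quantity exceeds $1/(2L)$ with probability $\exp(-\Omega(nL^{-2}\ell^{-8}))$. A union bound over the at most $L^{6d}$ pairs of net points and over $i$ completes the proof.
\end{proof}

\begin{prop}\label{p:cost}
If $1\le\lambda\le\ell^3$, then with high probability every closed temporal clique $S$ of $G^+$ with $|S|\ge n/\ell^7$ satisfies $n-|S|=O(n(\log\ell)^2/\ell)$.
\end{prop}

\begin{proof}
Let $\alpha_i=P_{i-1}1$ and $\beta_i=P_i^*1$. For $1\le i\le2k$, the family $(\beta_i(w),\alpha_i(w))_{w}$ has the same law as $(W_w,W'_w)_w$. Integrating \eqref{eq:Q} over $[0,5\ell]^2$ and using (G1), we see that with high probability
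\begin{equation}\label{eq:ab}
\langle\alpha_i,\beta_i\rangle\le1+1/L\qquad\text{for all }1\le i\le2k~.
\end{equation}
For fixed $w$, the products $\alpha_{2j}(w)\beta_{2j}(w)$, $1\le j\le k$, are independent. Each is at least $1$ with probability at least $e^{-2}-o(1)>1/8$. By Chernoff's and Markov's inequalities, with high probability
\begin{equation}\label{eq:most}
\sum_{j=1}^k\alpha_{2j}(w)\beta_{2j}(w)\ge\frac k{10}\qquad\text{for all but at most $n/\ell$ vertices }w~.
\end{equation}

Assume these properties, (G1) and the conclusion of Lemma~\ref{l:mixing}. Let $S$ be as in the statement. For $w\in S$, let $e^{i\tau}f_i(w)$ be the number of vertices that reach $w$ by a path inside $S$ with labels at most $i\tau$. Put $f_i=0$ outside $S$. Then $f_0=\one_S$, $f_i\le5\ell$ and $f_{i+1}\le\one_S\,P_if_i$.

Let $\mu_i=\langle P_if_i,1\rangle=\langle f_i,\beta_i\rangle$, so that $\mu_0\le5\ell$. Every ordered pair of vertices of $S$ is joined by an increasing path inside $S$. Splitting these paths at time $(i+1)\tau$ gives
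\[
|S|^2\le\sum_we^{(i+1)\tau}f_{i+1}(w)\cdot5\ell e^{T-(i+1)\tau}\le5\ell\lambda n^2\mu_i~.
\]
Hence $\mu_i\ge\ell^{-19}$ for all $i\le2k$. On the other hand, for $i\le2k-2$, Lemma~\ref{l:mixing} gives
\[
\mu_{i+2}\le\big\langle P_if_i,\,P_{i+1}^*(\one_S\beta_{i+2})\big\rangle\le\mu_i\langle\one_S\beta_{i+2},\alpha_{i+2}\rangle+1/L~.
\]
By \eqref{eq:ab} and the lower bound on $\mu_i$, this implies
\[
\mu_{i+2}\le\mu_i\exp\Big(\ell^{-2}-\frac1n\sum_{w\notin S}\alpha_{i+2}(w)\beta_{i+2}(w)\Big)~.
\]
Multiplying over even $i$ and using \eqref{eq:most}, we obtain
\[
\ell^{-19}\le\mu_{2k}\le5\ell\exp\Big(1-\frac k{10}\Big(\frac{n-|S|}n-\frac1\ell\Big)\Big)~.
\]
The claim follows since $k=\Theta(\ell/\log\ell)$.
\end{proof}

\subsection{Below the threshold: Proof of part (i) of Theorem~\ref{thm:closed}}\label{sec:closed-upper}

A $4$-cycle in which two opposite edges precede the other two is a closed temporal clique. When $np=c$ is constant, the number of $4$-cycles in $G$ is asymptotically Poisson with mean $c^4/8$, and with high probability they are disjoint. Each is ordered in this way with probability $1/3$. By monotonicity, letting $c\to\infty$ shows that $\ocl\ge4$ with high probability whenever $np\to\infty$.

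For the upper bound, we may assume by monotonicity that $np=\ell+\kappa\log\ell$ with $2<\kappa<3$. The classical gossip theorem \cite{BS,HMS} states that a temporal multigraph on $m\ge4$ vertices in which every vertex reaches every other has at least $2m-4$ edges. A closed temporal clique of size $m\ge5$ therefore spans at least $6m/5$ contacts. The number of contacts inside a given $m$-set is Poisson with mean at most $m^2\ell/n$. So the probability that there is a closed temporal clique with $5\le m\le n/\ell^7$ is at most
\[
\sum_{5\le m\le n/\ell^7}\Big(\frac{en}m\Big)^m\Big(\frac{em\ell}n\Big)^{6m/5}\le\sum_{m\ge5}\big(e^3\ell^{-1/5}\big)^m=o(1)~.
\]
By Proposition~\ref{p:cost}, a larger closed temporal clique would miss only $O(n(\log\ell)^2/\ell)$ vertices. But $a\sim\ell^{(1-\kappa)/2}$, so by Theorem~\ref{thm:open} every temporal clique misses at least $(2-o(1))n\ell^{(1-\kappa)/2}$ vertices. Since $\kappa<3$, these two bounds are incompatible.\qed

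\subsection{Above the threshold: Proof of part (ii) of Theorem~\ref{thm:closed}}

By monotonicity we may assume that $np=\ell+\kappa\log\ell$, where $\kappa=3+5\eps$ and $0<\eps<1/5$. As in \cite{Becker}, we delete the poorly connected vertices, and must prevent the deletions from cascading. Let $h=(1+\eps)\log\ell$. Split $(0,T]$ into consecutive intervals $I_1,\dots,I_5$ of lengths
\[
h,\qquad\tau,\qquad T'=T-2h-2\tau,\qquad\tau,\qquad h~.
\]
Let $H_1$ and $H_5$ be the graphs of pairs with a contact in $I_1$ and in $I_5$, and let $H=H_1\cup H_5$.

\begin{lemma}\label{l:peel}
Let $(\Gamma(z))_{z\in[n]}$ be vertex sets of size at most $\Delta$, independent of $H$, and write $\Gamma(D)=\bigcup_{z\in D}\Gamma(z)$. With high probability, every set $D$ with $|D|\le n/(2\Delta^2h^3)$ is contained in a set $\overline D$ with $|\overline D|\le2|D|$ such that each vertex outside $\overline D$ has at most $7$ neighbours in $\Gamma(\overline D)$ in the graph $H$.
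\end{lemma}

\begin{proof}
Starting from $D$, add vertices that violate the condition one at a time. Suppose that we arrive at a set $Z$ of size $m=2|D|>0$. Then at least $8|D|/2=2m$ edges of $H$ join $Z$ to $\Gamma(Z)$. The edges of $H$ are present independently with probability at most $2h/n$. So the probability that such a set $Z$ exists is at most
\[
\sum_{1\le m\le n/(\Delta^2h^3)}\Big(\frac{en}m\Big)^m\Big(\frac{e\Delta hm}n\Big)^{2m}\le\sum_{m\ge1}(e^3/h)^m=o(1)~.\qedhere
\]
\end{proof}

Fix an integer constant $d$ with $\ell^{\eps(d-7)}\ge L^{31}$, and let $j=\lceil\ell^{-\eps}L^{10}\rceil$. We construct the closed clique in three steps.

\emph{The intervals $I_1$ and $I_5$.} Let $D_0$ be the set of vertices of degree less than $d+7$ in $H_1$ or in $H_5$. Its expected size is $O(nh^{d+6}e^{-h})$, so with high probability $|D_0|\le n\ell^{-1-\eps/2}$. Apply Lemma~\ref{l:peel} with $\Gamma(z)=\{z\}$, and let $S_0=[n]\setminus\overline{D_0}$. Then $|S_0|=n-o(n/\ell)$, and both $H_1[S_0]$ and $H_5[S_0]$ have minimum degree at least $d$.

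\emph{The intervals $I_2$ and $I_4$.} Call $w\in S_0$ \emph{out-good} if it reaches at least $j$ vertices by paths of $G^+$ inside $S_0$ with labels in $I_2$. Call it \emph{in-good} if at least $j$ vertices reach it by such paths with labels in $I_4$. Condition on $H_1$ and $H_5$, and fix $u\in S_0$ and $d$ of its neighbours in $H_1[S_0]$. If fewer than $8$ of them are out-good, then some $d-7$ of them together reach fewer than $dj$ vertices. By Lemma~\ref{l:coupling}(ii), in which $\gamma=1-o(1/\ell)$, this has probability at most
\[
\binom d7\Big(\big(dje^{-\gamma\tau}\big)^{d-7}+n^{-10}\Big)\le L^{-30}~.
\]
The same bound holds for in-good neighbours in $H_5[S_0]$.

Let $D_1$ consist of the vertices of $S_0$ with fewer than $8$ out-good neighbours in $H_1$ or fewer than $8$ in-good neighbours in $H_5$. Add to it the endpoints of all pairs that have two or more contacts, at least one of them outside $I_3$. With high probability $|D_1|\le nL^{-29}$.

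Now let $\Gamma(z)$ consist of the vertices that reach $z$ in $G^+$ during $I_2$ and the vertices that $z$ reaches in $G^+$ during $I_4$. These sets are independent of $H$. By Lemma~\ref{l:coupling}(i), with high probability they all have size at most $L^{11}$. Apply Lemma~\ref{l:peel} to $D_1$, and let $S=S_0\setminus\overline{D_1}$. Then $|S|=n-o(n/\ell)$.

Each $u\in S$ has an out-good neighbour $w$ in $H_1$ with $w\notin\Gamma(\overline{D_1})$. The paths that make $w$ out-good avoid $\overline{D_1}$, so they lie in $S$. Every pair on these paths, and the pair $uw$, has a single contact. Hence $u$ reaches a set $X_u$ of $j$ vertices in $G[S]$ before $I_3$ begins. In the same way, each $v\in S$ is reached in $G[S]$, after $I_3$ ends, from a set $X'_v$ of $j$ vertices.

\emph{The interval $I_3$.} Let $F$ be the graph of pairs with a contact outside $I_3$. Condition on $F$ and on all contacts of its pairs. This determines $S$ and the sets $X_u,X'_v$. By \eqref{eq:degree} we may assume that $F$ has maximum degree at most $20\ell$. The other pairs still carry independent Poisson processes on $I_3$, and their first contacts are edges of $G$.

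Fix $u,v\in S$. Let $R$ be the set reached from $X_u$ in $G[S]$, avoiding $F$, during the first $T'-1$ time units of $I_3$. Put $z=je^{T'}/4\le\delta n$. Here $e^{\gamma(T'-1)}\sim e^{T'-1}$, so Lemma~\ref{l:coupling}(ii) and \eqref{eq:bernstein} give $|R|\ge z$ except with probability $O(n^{-10})$. If $R$ meets $X'_v$, then $u$ reaches $v$ in $G[S]$. Otherwise, outside an event of probability at most $n^{-10}$ as in \eqref{eq:degree}, at least $(z-40\ell)j$ pairs between $R$ and $X'_v$ are not in $F$ and have had no contact yet. A contact on any of them during the last time unit of $I_3$ connects $u$ to $v$ in $G[S]$. Since
\[
\frac{zj}n\ge\frac{\lambda\,\ell^{-2\eps}e^{-2h}}4\sim\frac{\ell^{1+\eps}}4~,
\]
the probability that there is no such contact is at most $\exp(-\ell^{1+\eps}/5)$. A union bound over $u$ and $v$ shows that with high probability $S$ is a closed temporal clique of $G$.\qed

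\end{document}
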